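\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\git}{/\!\!/}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Why is a symplectic quotient so rarely an orbifold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a stable $2$-principal unitary module of a compact Lie group that
acts through a connected group of positive dimension. Herbig, Schwarz and
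Seaton proved that the symplectic quotient of $V$ is not symplectomorphic to a
linear symplectic orbifold. We give a short proof based on lifting one map
through a finite covering. It makes no use of the Poisson bracket and so rules
out diffeomorphisms as well. By showing that the same lift can be made linear,
we also remove the connectedness hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:Intro}

A few symplectic quotients by groups of positive dimension turn out to be
quotients by finite groups; examples appear in \cite{GotayBos,LMS,FHS}. Herbig,
Schwarz and Seaton \cite{HSS} found a condition, satisfied by most
representations, under which this cannot happen. The purpose of this paper is to
give a simpler proof of their theorem.

Let $K$ be a compact Lie group with complexification $G$, and let $V$ be a
unitary $K$-module with symplectic quotient $M_0$. The hypotheses concern the
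action of $G$. The module is \emph{stable} if its generic orbit is closed. It is
\emph{$2$-principal} if the set $V_\pr$ of points over the principal stratum of
$V\git G$ has a complement of complex codimension at least two. Precise
definitions are given in Section \ref{sec:Background}.

\begin{theorem}
\label{thrm:Connected}
Let $V$ be a unitary module of a compact Lie group $K$ whose image in $\GL(V)$ is
connected and of positive dimension. If $V$ is stable and $2$-principal as a
$G$-module, then $M_0$ is not diffeomorphic to a linear symplectic orbifold. In
particular, it is not symplectomorphic to one.
\end{theorem}

The last assertion is \cite[Theorem 1.1]{HSS}. The proof given there, which is
the only one we know of, computes the fundamental groups of the principal strata
of $M_0$ and of the supposed orbifold $W/H$. For $M_0$, it uses the triviality
of the principal isotropy group \cite[Corollary 7.7]{SchwarzDiffOps}, the
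principal bundle supplied by Luna's slice theorem, and the homotopy sequence of
that bundle. For $W/H$, it carries the codimension bound from $V$ to $V\git G$,
and from there to $M_0$, $W/H$ and $W$. The two sides are matched by the theorem
that symplectomorphisms preserve strata \cite[Proposition 3.3]{SL}.

We keep two ideas from that proof, the Kempf--Ness map $V\to M_0$ and the simple
connectivity of $V_\pr$, but need none of the steps just listed. A diffeomorphism
$M_0\to W/H$ gives a map $V\to W/H$, and over the free orbits of $H$ this map
lifts to $W$. The lift is constant on $K$-orbits because they are connected. It
therefore yields a section of a connected covering, so $H$ acts trivially and
$M_0$ is a manifold. A second order Taylor estimate shows that $M_0$ is not a
manifold at the origin. The same estimate, applied to $W/H$, replaces the theorem
on preservation of strata.

A closer look at the lift gives a further result, which is not needed for
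Theorem \ref{thrm:Connected}.

\begin{theorem}
\label{thrm:General}
Let $V$ be a unitary module of a compact Lie group $K$ whose image in $\GL(V)$
has positive dimension. If $V$ is stable and $2$-principal as a $G$-module, then
no neighborhood of the origin in $M_0$ is diffeomorphic to an open subset of a
linear symplectic orbifold.
\end{theorem}

This contains \cite[Theorem 1.3]{HSS}, which excludes regular symplectomorphisms
under the stronger hypothesis that $V$ is $2$-large. The proof in \cite{HSS}
depends on the normality of the zero fiber of the complexified moment map, and
that variety plays no role here. Sharper results on regular isomorphisms, for
groups whose identity component is a torus, are in \cite{HSSTorus}. For circle
actions, diffeomorphisms that need not be regular are studied by Watts
\cite{WattsCircle}.

Near any point, the quotient of a Hamiltonian $K$-manifold is diffeomorphic to a
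neighborhood of the origin in the quotient of the symplectic slice
\cite[Theorem 5.1]{SL}. Hence Theorem \ref{thrm:General} has the following
consequence, which extends \cite[Corollaries 1.2 and 1.4]{HSS}.

\begin{corollary}
\label{cor:Manifold}
Let $x$ be a zero of the moment map of a Hamiltonian $K$-manifold. Suppose that
$K_x$ acts on the symplectic slice at $x$ through a group of positive dimension,
and that the slice is a stable $2$-principal $(K_x)_\C$-module. Then no
neighborhood of the image of $x$ in the symplectic quotient is diffeomorphic to
an open subset of a linear symplectic orbifold.
\end{corollary}

The paper is organized as follows. Section \ref{sec:Background} contains the
definitions, the two standard theorems we quote, and two elementary lemmas. In
Section \ref{sec:Connected} we construct the lift and prove Theorem
\ref{thrm:Connected}. In Section \ref{sec:General} we prove Theorem
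\ref{thrm:General}.

\section{Background}
\label{sec:Background}

Throughout, $K$ is a compact Lie group with identity component $K^0$, and $V$ is
a finite dimensional unitary $K$-module. The homogeneous quadratic moment map
$J\co V\to\mathfrak{k}^\ast$ has components
$\frac{i}{2}\langle\xi v,v\rangle$, $\xi\in\mathfrak{k}$. Its zero set $M$ is a
cone, and the \emph{symplectic quotient} is $M_0:=M/K$. We write $[v]$ for the
orbit of $v\in M$ and call $[0]$ the \emph{origin}.

The \emph{smooth functions} on $M_0$ are the restrictions to $M$ of smooth
$K$-invariant functions on $V$. A function on an open subset of $M_0$ is smooth
if it is locally of this form. A \emph{diffeomorphism} is a homeomorphism under
which the smooth functions correspond, and a \emph{symplectomorphism} is a
diffeomorphism that also preserves Poisson brackets. We call $x\in M_0$ a
\emph{manifold point} if it has a neighborhood diffeomorphic to an open subset of
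some $\R^m$.

A \emph{linear symplectic orbifold} is the symplectic quotient $W/H$ of a unitary
module $W$ of a finite group $H$; here the moment map is zero. We always replace
$H$ by its image in $\U(W)$. Let $q\co W\to W/H$ be the orbit map and $W_\pr$ the
set of points with trivial isotropy. Then $W_\pr\to W_\pr/H$ is a covering with
$|H|$ sheets. For any $w\in W$, translation by $w$ induces a diffeomorphism from
a neighborhood of the origin in $W/H_w$ to a neighborhood of $q(w)$ in $W/H$.

Let $G:=K_\C$, and let $\pi\co V\to Z:=V\git G$ be the quotient morphism. Each
fiber of $\pi$ contains exactly one closed orbit. Over a dense Zariski open set
$Z_\pr$, the \emph{principal stratum}, the isotropy groups of these closed orbits
form a single conjugacy class. Put $V_\pr:=\pi^{-1}(Z_\pr)$.

\begin{definition}
The module $V$ is \emph{$2$-principal} if the algebraic set
$V\smallsetminus V_\pr$ has complex codimension at least $2$ in $V$. It is
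\emph{stable} if the closed $G$-orbits fill a dense open subset of $V$.
\end{definition}

We quote two standard theorems, both valid for every unitary module.

\begin{theorem}[{\cite{KempfNess}, \cite{SchwarzTopology}, \cite[Proposition 1.3]{DadokKac}}]
\label{thrm:KN}
A $G$-orbit in $V$ is closed if and only if it meets $M$, and $G_v=(K_v)_\C$ for
$v\in M$. The restriction of $\pi$ to $M$ induces a homeomorphism $M_0\to Z$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{SL}}]
\label{thrm:SL}
The points of $M$ whose isotropy group is conjugate to a given subgroup of $K$
form a submanifold of $V$, and its quotient by $K$ is a smooth manifold.
\end{theorem}

Composing $\pi$ with the inverse of the homeomorphism in Theorem \ref{thrm:KN},
we obtain the \emph{Kempf--Ness map}
\[
    r\co V\longrightarrow M_0 .
\]
It is continuous and $G$-invariant, and $r(v)=[v]$ for $v\in M$.

\begin{remark}
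\label{rem:Fixed}
Let $L$ be $K$ or $K^0$, and suppose that $M\cap(V^L)^\perp=\{0\}$. The subspace
$V^L$ is a submodule annihilated by $\mathfrak{k}$, so $J(v)$ depends only on the
component of $v$ in $(V^L)^\perp$. Hence $M=V^L$. By Theorem \ref{thrm:KN},
$V^L$ then contains every closed $G$-orbit. If $V$ is stable, it follows that
$V=V^L$.
\end{remark}

The next lemma is an easy instance of the known principle that the smooth
structure of a quotient detects its strata; compare
\cite{Bierstone,WattsOrbifold,WattsCircle}.

\begin{lemma}
\label{lem:Taylor}
If the origin is a manifold point of $M_0$, then $M\cap(V^K)^\perp=\{0\}$. In
particular, every manifold point of a linear symplectic orbifold $W/H$ lies in
$W_\pr/H$.
\end{lemma}
\begin{proof}
Let $y$ be a chart centered at the origin, represented near $0$ by a smooth
$K$-invariant map $y\co V\to\R^m$. The function $|v|^2$ on $M_0$ is a smooth
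function of $y$ with minimum value $0$ at $y=0$. Hence $|v|^2\leq C|y(v)|^2$ for
small $v\in M$. The differential of $y$ at $0$ is $K$-invariant, so it vanishes
on $(V^K)^\perp$. For $u\in M\cap(V^K)^\perp$ we get
\[
    t^2|u|^2\leq C|y(tu)|^2=O(t^4)\qquad(t\to0),
\]
and so $u=0$. If $q(w)$ is a manifold point of $W/H$, we apply this to $W/H_w$
and find that $H_w$ acts trivially on $W$.
\end{proof}

Finally, we record the usual general position argument.

\begin{lemma}
\label{lem:Cone}
Let $S$ be an algebraic subset of complex codimension $c$ in $\C^n$, and let $U$
be an open set containing $\C^n\smallsetminus S$. Then $U$ is connected if
$c\geq1$ and simply connected if $c\geq2$.
\end{lemma}
\begin{proof}
Let $\gamma\co\Sp^d\to U$ be smooth, where $d<c$. The set $S$ is a finite union
of manifolds of real dimension at most $2n-2c$, and $d+(2n-2c)+1<2n$. Thus the
points
\[
    \gamma(y)+t\,(s-\gamma(y)),\qquad y\in\Sp^d,\quad s\in S,\quad t\in\R,
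\]
form a set of measure zero. If $a$ is outside this set, each segment
$(\gamma(y),a]$ misses $S$. These segments contract $\gamma$ to $a$ within $U$.
\end{proof}

\section{Symplectic quotients by connected groups}
\label{sec:Connected}

In this section we prove Theorem \ref{thrm:Connected}. The two lemmas hold
whether or not $K$ is connected.

\begin{lemma}
\label{lem:Principal}
The set $r(V_\pr)$ consists of manifold points.
\end{lemma}
\begin{proof}
This set is the open subset $(M\cap V_\pr)/K$ of $M_0$. For $v\in M\cap V_\pr$,
Theorem \ref{thrm:KN} shows that $K_v$ is a maximal compact subgroup of a
principal isotropy group. Hence all these $K_v$ have the same dimension and the
same number of components. As for any action of a compact group, $K_u$ is
conjugate to a subgroup of $K_v$ when $u$ is close to $v$. If $u$ lies in
$M\cap V_\pr$, this subgroup must be all of $K_v$. So a neighborhood of $[v]$
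lies in a single orbit type, and Theorem \ref{thrm:SL} applies.
\end{proof}

\begin{lemma}
\label{lem:Lift}
Let $V$ be $2$-principal, and let $\chi\co M_0\to W/H$ be a diffeomorphism to a
linear symplectic orbifold. Then $U:=(\chi\circ r)^{-1}(W_\pr/H)$ contains
$V_\pr$, and there is a continuous map $F\co U\to W_\pr$, constant on
$K^0$-orbits, such that $q\circ F=\chi\circ r$ on $U$.
\end{lemma}
\begin{proof}
A diffeomorphism preserves manifold points, so $V_\pr\subset U$ by Lemmas
\ref{lem:Principal} and \ref{lem:Taylor}. By Lemma \ref{lem:Cone}, the open set
$U$ is simply connected. Hence $\chi\circ r\co U\to W_\pr/H$ lifts to the
covering space $W_\pr$. The lift sends each $K^0$-orbit to a connected subset of
a finite fiber of $q$, that is, to a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:Connected}]
Suppose that $\chi\co M_0\to W/H$ is a diffeomorphism, and take $F$ as in Lemma
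\ref{lem:Lift}. Since the image of $K$ is connected, $F$ is constant on
$K$-orbits. Its restriction to $M\cap U$ therefore descends to
\[
    (M\cap U)/K=\chi^{-1}(W_\pr/H),
\]
and composing with $\chi^{-1}$ gives a continuous section of the covering
$W_\pr\to W_\pr/H$. But $W_\pr$ is the complement of finitely many proper complex
subspaces, so it is connected by Lemma \ref{lem:Cone}. A connected covering with
a section has one sheet. Thus $H$ is trivial, and $M_0$ is diffeomorphic to $W$.
By Lemma \ref{lem:Taylor} and Remark \ref{rem:Fixed}, $K$ acts trivially on $V$,
contrary to hypothesis.
\end{proof}

\begin{remark}
The theorem fails for homeomorphisms. Let $\SU_2$ act on the complex $2\times3$
matrices by left multiplication. This module is stable, and it is $2$-principal
because $V_\pr$ consists of the matrices of rank two. The three maximal minors
identify $Z$ with $\C^3$, so $M_0$ is homeomorphic to $\C^3$.
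\end{remark}

\section{Symplectic quotients by arbitrary compact groups}
\label{sec:General}

In this section we prove Theorem \ref{thrm:General}. When $K$ is not connected,
$F$ need not descend to a section. We show instead that $F$ is linear, once
$\chi$ has been made homogeneous.

Let $\R[M_0]$ denote the graded algebra of restrictions to $M$ of real
$K$-invariant polynomials. A diffeomorphism of symplectic quotients is
\emph{graded regular} if it induces a degree-preserving isomorphism of these
algebras. The norm on $V$ and multiplication by scalars descend to $M_0$. The
rescaling in the first lemma is the one used by Schwarz \cite{SchwarzIso} for
orbit spaces.

\begin{lemma}
\label{lem:Rescale}
Let $M_0$ and $M_0'$ be symplectic quotients of unitary modules. If there is an
origin-preserving diffeomorphism $\chi$ between neighborhoods of their origins,
then there is a graded regular diffeomorphism $M_0\to M_0'$.
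\end{lemma}
\begin{proof}
Represent the function $|\chi(x)|^2$ near the origin by a smooth invariant
function on $V$. It has a minimum at $0$ along each real line in $M$ through $0$,
so its linear term vanishes on $M$. Hence $|\chi(x)|=O(|x|)$.

For $t>0$, put $\chi_t(x):=t^{-1}\chi(tx)$. Let $f\in\R[M_0']$ be homogeneous of
degree $m$, and represent $f\circ\chi$ near the origin by a smooth invariant
function $g$ on $V$. Since $g=O(|v|^m)$ on the cone $M$, the Taylor terms of $g$
of degree less than $m$ vanish on $M$. Therefore, as $t\to0$, the functions
$f\circ\chi_t$ converge uniformly on bounded sets to the Taylor term of degree
$m$, which lies in $\R[M_0]$.

A finite set of homogeneous generators of $\R[M_0']$ embeds $M_0'$ as a closed
subset of a Euclidean space. It follows that $\chi_t$ converges uniformly on
bounded sets to a continuous map $\chi_0\co M_0\to M_0'$, and that pullback by
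$\chi_0$ maps $\R[M_0']$ to $\R[M_0]$ preserving degrees. The same construction
for $\chi^{-1}$ gives the inverse of $\chi_0$, because
$(\chi^{-1})_t=(\chi_t)^{-1}$. Both maps are smooth, since every smooth invariant
of a representation of a compact group is a smooth function of generators of the
polynomial invariants \cite{SchwarzSmooth}.
\end{proof}

The second lemma is an elementary case of the lifting theorems for vector fields
in \cite{Bierstone,SchwarzHomotopies}.

\begin{lemma}
\label{lem:Derivation}
Let $H\subset\U(W)$ be finite, and let $D$ be a degree-preserving derivation of
$\R[W]^H$. There is a real linear map $A\co W\to W$, commuting with $H$, such
that $(Df)(w)=df_w(Aw)$ for all $f\in\R[W]^H$.
\end{lemma}
\begin{proof}
Extend $D$ to a vector field on the variety $W_\C/H$, where
$W_\C:=W\otimes_\R\C\simeq W\oplus W^\ast$. Where $H$ acts freely, the orbit map
is a local biholomorphism, so $D$ lifts uniquely to a holomorphic vector field
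there. Each nontrivial element of $H$ fixes a subspace of $W\oplus W^\ast$ of
complex codimension at least two. By Hartogs' theorem, the lift extends to
$W_\C$. By uniqueness, it is invariant under $H$, under $\C^\times$ and under
complex conjugation. It is thus linear and real, and it commutes with $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:General}]
Suppose that a neighborhood of the origin in $M_0$ is diffeomorphic to an open
subset of $W/H$, the origin going to $q(w)$. Replacing $H$ by $H_w$ and applying
Lemma \ref{lem:Rescale}, we obtain a graded regular diffeomorphism
$\chi\co M_0\to W/H$. Let $F\co U\to W_\pr$ be its lift from Lemma
\ref{lem:Lift}.

We first transfer the action of the scalars $e^{i\theta}$ from $M_0$ to $W$. This
action is generated by a degree-preserving derivation of
$\R[M_0]\simeq\R[W]^H$. Let $A$ be the linear map given by Lemma
\ref{lem:Derivation}. The groups $e^{i\theta}$ and $e^{\theta A}$ act in the same
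way on each graded piece of this algebra, and the algebra separates points.
Hence $\chi(e^{i\theta}x)=e^{\theta A}\chi(x)$. Now $r$ commutes with
$e^{i\theta}$, and $e^{\theta A}$ preserves $W_\pr$. So $e^{i\theta}U=U$, and
uniqueness of path lifting gives
\[
    F(e^{i\theta}v)=e^{\theta A}F(v),\qquad v\in U.
\]
In particular, $e^{2\pi A}$ fixes every point of $H\cdot F(U)=W_\pr$ and is
therefore the identity. Thus $e^{\theta A}$ is a linear circle action on $W$. It
fixes no nonzero vector, since at each point of $M_0\simeq Z$ other than the
origin some homogeneous element of $\C[V]^G$ of positive degree is nonzero.
Consequently there is a real linear isomorphism $W\to\C^n$ each of whose
components $\ell$ satisfies
\[
    \ell(e^{\theta A}w)=e^{ik\theta}\ell(w)
\]
for some integer $k\geq1$.

We claim that $\ell\circ F$ is linear for each such $\ell$. Set $N:=|H|$ and
write
\[
    \prod_{h\in H}\bigl(T-\ell(hw)\bigr)=T^N+\sum_{j=1}^N a_j(w)\,T^{N-j}.
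\]
As $\chi$ is graded regular, $a_j\circ\chi$ is the restriction to $M$ of a
complex valued $K$-invariant polynomial $b_j(z,\overline z)$ on $V$, homogeneous
of degree $j$. We have $b_j(e^{i\theta}v)=e^{ijk\theta}b_j(v)$ on $M$, and after
averaging over the circle we may assume that this holds on $V$. Every monomial
$z^\alpha\overline z^\beta$ in $b_j$ then satisfies
\[
    |\alpha|+|\beta|=j,\qquad |\alpha|-|\beta|=jk\geq j,
\]
so $\beta=0$. Hence $b_j\in\C[V]^G$, and $b_j(v)=b_j(r(v))=a_j(F(v))$ for
$v\in U$. It follows that $\ell\circ F$ is a continuous root of the polynomial
\[
    T^N+\sum_{j=1}^N b_j\,T^{N-j}\in\C[V][T].
\]
Such a root is holomorphic wherever the discriminant of the squarefree part of
this polynomial is nonzero. It also satisfies $|\ell(F(v))|\leq C|v|$, because
$b_j$ is homogeneous of degree $j$. So $\ell\circ F$ is holomorphic off a proper
algebraic subset of $V$ and is bounded by $C|v|$. By Riemann's extension theorem
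and Liouville's theorem, it is linear.

Therefore $F$ extends to a real linear map $F\co V\to W$. By continuity, this map
is $K^0$-invariant and satisfies $q\circ F=\chi\circ r$. An invariant linear map
vanishes on $(V^{K^0})^\perp$. Hence for $u\in M\cap(V^{K^0})^\perp$ we have
$\chi([u])=q(0)=\chi([0])$, and so $u=0$. By Remark \ref{rem:Fixed}, $K^0$ acts
trivially on $V$, contrary to hypothesis.
\end{proof}

\begin{remark}
By \cite[Theorem 1.5]{HSS}, the symplectic quotient of a circle module without
nonzero fixed vectors has no regular diffeomorphism to a linear symplectic
orbifold if its real dimension is at least four. Lemma \ref{lem:Rescale}, applied
as at the start of the last proof, shows that the word ``regular'' may be deleted
from that statement. This possibility was raised in \cite{WattsCircle}.
\end{remark}

\end{document}
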